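# Chemotactic systems in the presence of conflicts: a classification of blow-up sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** A solution of the planar parabolic-elliptic Keller–Segel system which blows up in finite time does so at finitely many points, where it forms Dirac masses of quantized size. Similar results hold for several populations in the absence of conflicts. They rest on a symmetry of the interaction which is lost when one population pursues another that flees from it.

We determine which sets are blow-up sets when the interaction is arbitrary. A compact set is the blow-up set of some multi-component system if and only if it is nonempty and has finitely many connected components. Blow-up is always of type II. For an open set of interaction matrices, a collapsing aggregate can follow any prescribed curve. Thus it can blow up on the whole domain, or reach infinity in finite time. The same systems have a continuum of blow-up rates, and their collapse masses obey no quantization law.

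## 1 Introduction

We consider the chemotactic system of $n$ populations

$$\delta_i\partial_t\rho_i=\Delta\rho_i-\nabla\cdot(\rho_ib_i),\qquad b_i=\sum_{j=1}^na_{ij}\nabla u_j,\qquad \Delta u_i+2\pi\rho_i=0, \tag{1.1}$$

where $\delta_i>0$ and $A=(a_{ij})$ is a real matrix. The domain $\Omega$ is either $\mathbb R^2$, with $u_i=-\log|\cdot|*\rho_i$, or a smooth bounded planar domain, with

$$(\nabla\rho_i-\rho_ib_i)\cdot\mathbf n=0,\qquad u_i=0\qquad\text{on }\partial\Omega. \tag{1.2}$$

The initial densities are nonnegative, bounded and integrable. The masses $M_i=\int\rho_i$ are conserved.

In biological terms, $\rho_i$ is the density of a population which secretes the chemical $u_i$. Population $i$ is attracted by population $j$ if $a_{ij}>0$ and repelled if $a_{ij}<0$. Following Wolansky [18, 19], we say that the two are *in conflict* if $a_{ij}a_{ji}<0$.

Write $\rho=\sum_i\rho_i$. Let $\hat\Omega$ be $\overline\Omega$ in the bounded case and the sphere $\mathbb R^2\cup\{\infty\}$ otherwise. If the maximal existence time $T$ is finite, the *blow-up set* $S\subset\hat\Omega$ consists of the limits of sequences $x_k$ such that $\rho(x_k,t_k)\to\infty$ for some $t_k\to T$.

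### 1.1 The conflict free case

For one population, with Neumann conditions, Senba and Suzuki [15] proved that $S$ is finite and that $\rho(t)$ converges to a sum of Dirac masses, called collapses, plus an integrable function. Interior collapses carry integer multiples of the critical mass [5, 16]. Blow-up is of type II, which means that $(T-t)\|\rho(t)\|_\infty$ is unbounded [11]. A countable family of rates was constructed in [6, 10, 14]; see [4] for the classification of radial dynamics. Espejo, Stevens and Suzuki [8] obtained formation of collapses and a quantization law for mutually attracting populations.

The common starting point is a symmetrization. Call (1.1) *conflict free* if $(c_ia_{ij})$ is symmetric for some positive weights $c_i$. Then the singular parts of the interactions cancel in pairs, and

$$\Big|\frac d{dt}\int\varphi\sum_ic_i\delta_i\rho_i\Big|\le C_\varphi\qquad\text{for }\varphi\in C_c^\infty(\Omega).$$

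This keeps concentrated mass from moving quickly.

### 1.2 The case of conflict

Wolansky [19] studied two populations in conflict. In the limit $\delta_2=0$, where the second population is always in Boltzmann equilibrium, he found a Lyapunov functional and bounded it from below for radial densities. He and Tadmor [9] proved global existence for a class of non-symmetric matrices. They identified the loss of the free energy and of the second moment identity as the main obstacle for general matrices. To our knowledge, the structure of blow-up for general $A$ has not been determined.

**Theorem 1.**

**a)** *For any $n$, $\delta_i$ and $A$, a solution with $T<\infty$ has a nonempty compact blow-up set with finitely many connected components. Moreover, $\limsup_{t\to T}(T-t)\|\rho(t)\|_\infty=\infty$.*

**b)** *For every $\Omega$ and $k\ge1$ there is a system (1.1) with the following property. Given $T>0$ and a nonempty compact set $S\subset\hat\Omega$ with at most $k$ components, some solution with data in $C_c^\infty(\Omega)$ blows up at time $T$ exactly on $S$.*

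In particular, one system realizes all continua, including $\hat\Omega$ itself. The other conclusions of the conflict free theory fail as well.

**Theorem 2.** *For every $\Omega$ and $\nu\ge2$ there are $n$, $\delta_1,\dots,\delta_n$, and nonempty open sets $\mathcal A$ of matrices and $\mathcal M$ of mass vectors, such that the following holds for all $A\in\mathcal A$, $M\in\mathcal M$ and $0<T<\infty$. All the solutions below have data in $C_c^\infty(\Omega)$, have masses $M$, and blow up at time $T$.*

**i)** *For every $C^1$ curve $\xi:[0,T)\to\Omega$ and every $\epsilon>0$ there is a solution with*

$$\limsup_{t\to T}\int_{|x-\xi(t)|>r}\rho\,dx\le\epsilon\qquad\text{for all }r>0.$$

*Its blow-up set is the set of limit points of $\xi(t)$ in $\hat\Omega$ as $t\to T$.*

**ii)** *Let $x_0\in\Omega$. Let $\Upsilon\in C^1[0,T)$ be positive, with $(T-t)\dot\Upsilon/\Upsilon$ bounded and $\int_0^T\Upsilon^{-\nu/2}(T-t)^{-1}dt<\infty$. There is a solution with $S=\{x_0\}$ and*

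$$\|\rho_i(t)\|_\infty\asymp\frac{\Upsilon(t)}{T-t},\qquad \rho_i(t)\rightharpoonup m_i\delta_{x_0}+f_i,\quad f_i\in L^1 .$$

**iii)** *In (ii), the vector $(m_i)$ can be taken arbitrarily close to $M$. Hence the collapse masses of each of these systems are dense in $\mathcal M$.*

If the curve in (i) has two limit points and $\epsilon$ is small, then $\rho(t)$ has no weak limit as $t\to T$. If $\Omega=\mathbb R^2$ and $\xi(t)\to\infty$, the solution stays locally bounded while almost all of its mass escapes in finite time. The rates in (ii) include $(T-t)^{-b}$ for all $b>1$ and $(T-t)^{-1}|\log(T-t)|^b$ for all $b>2/\nu$. Since $\nu$ is arbitrary, the type II statement in Theorem 1 cannot be improved by any fixed power of the logarithm.

**Remark 1.1.** The set $\mathcal A$ contains matrices for which every pair of populations is in conflict and every population repels itself. Our $n$ is large and not explicit, the $\delta_i$ take two different values, and the initial data are specially chosen. We do not know the least possible $n$, or whether the $\delta_i$ can be equal.

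### 1.3 Structure of the paper

Section 2 collects linear estimates. In Section 3 we show that populations in Boltzmann equilibrium, as in the limit studied in [19], can approximate a large class of force laws. In Section 4 we choose a law under which four concentrated populations move chaotically. At each cycle their configuration takes a step and changes its size, and the sequence of moves is selected by one parameter in the initial data. The main technical result, Theorem 3, is stated in Section 4.3. Section 5 proves Theorem 1(a) and Theorem 3.

Several ideas come from elsewhere. For the realization of prescribed dynamics in parabolic equations see Poláčik [13]. The use of a designed mechanism to produce blow-up is in the spirit of Tao [17], and chaotic singularities of model equations appear in Eggers and Fontelos [7]. The clocked flow of Section 4.1 uses a device of Branicky [3]. Lemma 4.1 is a version of the blender of Bonatti and Díaz [2], with the covering criterion of [1, 12].

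### 1.4 Notations and standing assumptions

1. $\Omega$ is fixed, and constants may depend on it. We put $d(x)=\operatorname{dist}(x,\partial\Omega)$, with $d=\infty$ in the plane.
2. $D_r(x)$ is the disc of radius $r$ about $x$, and $D_r=D_r(0)$. Densities are extended by zero outside $\Omega$.
3. $\langle y\rangle=(1+|y|^2)^{1/2}$, $K(y)=-y/|y|^2$, and $U\sigma=-\log|\cdot|*\sigma$.
4. A dot denotes $d/dt$. A prime denotes a variation with respect to a parameter.

## 2 Review of drift-diffusion estimates

Let $G$ be $2\pi$ times the Dirichlet Green function. Then

$$|\nabla_xG(x,z)|\le \frac C{|x-z|},\qquad |\nabla_xG(x,z)-K(x-z)|\le \frac C{d(z)}. \tag{2.1}$$

The first bound is classical, and the second follows from it by the maximum principle in $x$. Hence the potential $u$ of a density $f$ satisfies

$$|\nabla u(x)|\le C\Big(r\sup_{D_r(x)}f+r^{-1}\|f\|_1\Big)\qquad(r>0). \tag{2.2}$$

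The usual contraction argument in $L^1\cap L^\infty$ gives a unique nonnegative solution of (1.1), smooth for $t>0$ and depending smoothly on the data. For given masses it exists for a time at least $c/(1+\|\rho(0)\|_\infty)$.

Let $f\ge0$ solve, with the no-flux condition,

$$\delta\,\partial_tf=\Delta f-\nabla\cdot(fb). \tag{2.3}$$

We use Moser's local estimate, in the interior and at the boundary [20, Chapter VI]. Let $r\le\operatorname{diam}\Omega$ and $J=[(t-\delta r^2)_+,t]$. If $|b|\le1/r$ on $D_r(x)\times J$, then

$$f(x,t)\le Cr^{-2}\sup_{J}\int_{D_r(x)}f+C\,\mathbf 1_{\{t<\delta r^2\}}\sup_{D_r(x)}f(\cdot,0), \tag{2.4}$$

with $C$ independent of $\delta$. We also use the interior Hölder estimates for bounded drifts, which hold up to $t=0$ for Lipschitz data.

**Lemma 2.1.** *Let $\int f=1$, let $X(t)$ be a $C^1$ curve, and put $\mu(r,t)=\int_{|x-X(t)|>r}f$.*

**a)** *If $q>0$, $r<d(X)$ and $(b-\delta\dot X)\cdot(x-X)\le-(q+3)$ on $\partial D_r(X)$, then*

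$$\delta\mu_t\le\mathcal L\mu:=\mu_{rr}+(q+2)\mu_r/r .$$

**b)** *Suppose this hypothesis holds for $R\lambda(t)\le r\le L(t)$, where $R\lambda<L$, $L|\dot L|\le\eta$, $L^2|\dot\lambda|/\lambda\le\eta$ and $\delta\eta<1$. If $\mu(r,0)\le(R\lambda(0)/r)^q$, then for all $r>0$*

$$\mu(r,t)\le\Big(\frac{R\lambda}r\Big)^q+C(q,R,\delta)\Big[\Big(\frac\lambda L\Big)^q+\int_0^t\Big(\frac\lambda L\Big)^q\frac{dt}{L^2}\Big].$$

*Proof.* With integrals over $\partial D_r(X)$ we have

$$\mu_r=-\oint f,\qquad \mu_{rr}-\frac{\mu_r}r=-\oint f_r,\qquad \delta\mu_t=\oint\big(-f_r+f(b-\delta\dot X)\cdot \mathbf e_r\big).$$

This gives (a). For (b) put

$$\bar\mu=\Big(\frac{R\lambda}r\Big)^q+q\Big(\frac{R\lambda}L\Big)^q\frac{r^2}{L^2}+\frac{q(4q+8)}\delta\int_0^t\Big(\frac{R\lambda}L\Big)^q\frac{dt}{L^2}.$$

Since $\mathcal Lr^{-q}=-qr^{-q-2}$ and $\mathcal Lr^2=2q+6$, this is a strict supersolution on $R\lambda\le r\le L$. At $r=R\lambda$ we have $\bar\mu>1$. At $r=L$ we have $\bar\mu_r>0\ge\mu_r$. So $\mu$ cannot touch $\bar\mu$ for a first time. For $r>L$, use the monotonicity of $\mu$. ∎

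**Lemma 2.2.** *Let $\Omega=\mathbb R^2$, $\delta=1$ and $b=\nabla V$, where $V$ is independent of time, $\nabla V$ is bounded and $e^V\in L^1$. Weak solutions of (2.3) which are continuous in $L^1$, of any sign, are determined by their initial values. If such a solution is defined for $t\le0$ and is relatively compact in $L^1$, then it equals $(\int f)\,e^V/\int e^V$.*

*Proof.* Uniqueness follows from Duhamel's formula for the heat equation. The solution semigroup $P_t$ contracts $L^1$ and is self-adjoint in $L^2(e^{-V}dx)$. In that space the kernel of its generator is spanned by $e^V$. By the spectral theorem and density, $P_tg\to(\int g)e^V/\int e^V$ in $L^1$, uniformly for $g$ in compact sets. Apply this to $f(t)=P_hf(t-h)$ as $h\to\infty$. ∎

Finally, let $f$ and $b$ depend on a parameter, and put $h=f'/f$. Let $\Gamma>0$ be smooth and constant outside a compact subset of $\Omega$. From $\partial_t(fh^2)=2h\,\partial_tf'-h^2\partial_tf$ and integration by parts we get

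$$\delta\frac d{dt}\int\Gamma fh^2=\int(\delta\Gamma_t+\Delta\Gamma+b\cdot\nabla\Gamma)fh^2-2\int\Gamma f|\nabla h|^2+2\int fb'\cdot\nabla(\Gamma h). \tag{2.5}$$

We only use time-integrated upper bounds derived from (2.5). To justify them when $f$ is not bounded below, use $h=f'/(f+\epsilon f_1)$, where $f_1$ solves (2.3) with datum $1$, and let $\epsilon\to0$.

## 3 Multi-component systems in equilibrium

Fix $\nu\ge2$ and put $m=\nu+4$. Let $\mathbb B$ be the Banach space of continuous functions on $\mathbb R^2$ vanishing at infinity, and let $\mathcal V=-\log\langle y\rangle+\mathbb B$. A population of unit mass in equilibrium with a potential $V$ produces the potential

$$\mathcal G(V)=U\Big(e^V\Big/\int e^V\Big).$$

For $q>2$, $\mathcal G$ is a smooth map from $q\mathcal V$ to $\mathcal V$.

**Definition 3.1.** A *network* is an array $a_{il}$, $5\le i\le n$, $l<i$, with $\sum_la_{il}\ge m$ for each $i$. Given an input $v=(v_1,\dots,v_4)\in\mathcal V^4$, it defines successively

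$$V_i=\sum_{l<i}a_{il}v_l,\qquad \sigma_i=e^{V_i}\Big/\int e^{V_i},\qquad v_i=U\sigma_i. \tag{3.1}$$

Fix a compact set $\mathcal K\subset\mathcal V^4\times\mathbb B^4$ of inputs and variations $(v,v')$. For $f\in C^1(\mathcal V^4;\mathbb B)$ write $f'=Df(v)v'$ and

$$\|f\|_{\mathcal K}=\sup_{\mathcal K}\big(\|f\|_\infty+\|f'\|_\infty\big).$$

Let $\mathcal P$ be the closure, in this seminorm, of the set of maps $\sum_i c_iv_i$, where $\sum_i c_i=0$ and the $v_i$ belong to some network. Networks can be placed side by side, so $\mathcal P$ is a linear space. It contains $v_k-v_1$ for $k\le4$. Adding one population shows that

$$\mathcal G(qv_1+\phi)-v_1\in\mathcal P\qquad(\phi\in\mathcal P,\ q\ge m). \tag{3.2}$$

Put $\omega_q=e^{qv_1}/\int e^{qv_1}$, $[f]_q=\int f\omega_q$ and $[f]=[f]_m$. These means are scalar functions of the input.

**Lemma 3.1.** *If $\phi\in\mathcal P$ and $q>2$, then $(e^\phi-1)/[e^\phi]_q\in\mathcal P$.*

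*Proof.* First let $q\ge m$. For each input, $\mathcal Tf=U(\omega_q(f-[f]_q))$ defines a bounded operator on $\mathbb B$, and $\mathcal T$ annihilates constants. By (3.2),

$$\mathcal T\frac{e^\phi-1}{[e^\phi]_q}=\mathcal G(qv_1+\phi)-\mathcal G(qv_1)\in\mathcal P .$$

Replacing $\phi$ by $s\phi$ and differentiating at $s=0$ gives $\mathcal T\mathcal P\subset\mathcal P$. It suffices to show that $\mathcal Tf\in\mathcal P$ implies $f\in\mathcal P$.

Suppose $g+t\mathcal Tg=f$ with $t>0$. Then $w=t\mathcal Tg+[g]_q$ is a bounded solution of

$$-\Delta w=2\pi t\,\omega_q(f-w).$$

The functions $(\pm w-\|f\|_\infty)_+$ are bounded and subharmonic, hence constant, and the equation forces them to vanish. Since $w(\infty)=[g]_q$, we get $\|g\|_\infty\le3\|f\|_\infty$. By the method of continuity, $Q_t=(1+t\mathcal T)^{-1}$ exists on $\mathbb B$ for all $t\geq 0$ and has norm at most $3$.

The range of $\mathcal T$ contains $C_c^\infty$, and $\|Q_t\mathcal T\|\le4/t$. Thus $Q_tf\to0$ as $t\to\infty$, uniformly on compact sets of inputs and of functions $f$.

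The variation of $\mathcal T$ is $\mathcal T'g=\mathcal T\big(q(v_1'-[v_1']_q)(g-[g]_q)\big)$, and

$$(Q_tf)'=Q_tf'-tQ_t\mathcal T'Q_tf .$$

Since $tQ_t\mathcal T=1-Q_t$ is uniformly bounded, on $\mathcal K$ we have

$$\|(Q_tf)'\|_\infty\le\|Q_tf'\|_\infty+C\|Q_tf\|_\infty .$$

So the $Q_t$ are uniformly bounded for $\|\cdot\|_{\mathcal K}$, and $\|Q_tf\|_{\mathcal K}\to0$. The series $Q_{t+h}=\sum_l(-hQ_t\mathcal T)^lQ_t$ converges for small $h$, independently of $t$. Starting from $t=0$, it shows that $Q_t\mathcal P\subset\mathcal P$ for all $t$. If $\mathcal Tf\in\mathcal P$, then $f=\lim_{t\to\infty} tQ_t\mathcal Tf\in\mathcal P$.

Finally, $q\mapsto(e^\phi-1)/[e^\phi]_q$ is real analytic on $(2,\infty)$ for $\|\cdot\|_{\mathcal K}$. Every continuous functional which annihilates $\mathcal P$ vanishes on it for $q\ge m$, hence for all $q>2$. The Hahn–Banach theorem completes the proof. ∎

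**Proposition 3.1.** *If $\phi=(\phi_1,\dots,\phi_k)\in\mathcal P^k$ and $F\in C^\infty(\mathbb R^{2k})$, then $F(\phi,[\phi])-F(0,[\phi])\in\mathcal P$.*

*Proof.* By polynomial approximation in $C^1$, it suffices to show that $fg$ and $[f]g$ belong to $\mathcal P$ whenever $f,g\in\mathcal P$.

As $q\downarrow2$ the mass of $\omega_q$ escapes to infinity, uniformly on $\mathcal K$. Hence $[e^f]_q\to1$, and

$$([e^f]_q)'=[e^ff']_q+q\big[(e^f-1)(v_1'-[v_1']_q)\big]_q\to0 .$$

Lemma 3.1 gives $e^{f}-1\in\mathcal P$. Expanding $e^{sf}-1$ in $s$ gives $f^2\in\mathcal P$, so $\mathcal P$ is an algebra.

The coefficient of $s^2$ in $(e^{sf}-1)/[e^{sf}]$ is $f^2/2-[f]f$. By polarization,

$$f\diamond g:=[f]g+[g]f\in\mathcal P.$$

The element $f_*=(\mathcal G(mv_1)-\mathcal G((m+1)v_1))^2$ of $\mathcal P$ has positive mean for every input. By induction, $[f_*]^lf_*\in\mathcal P$ for all $l\ge0$. Approximating $1/t$ by polynomials, we get $f_0=f_*/[f_*]\in\mathcal P$, with $[f_0]=1$. Thus $[f]f_0=f\diamond f_0-f\in\mathcal P$ for every $f\in\mathcal P$. Finally,

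$$[f]g=([f]f_0)\diamond g-\tfrac12[f\diamond g]f_0\in\mathcal P.\qquad∎$$

## 4 The case of conflict

### 4.1 Steering four points

Identify $\mathbb R^2$ with $\mathbb C$. Write a configuration $Y\in\mathbb C^4$ as $Y_j=\zeta+wx_j$, with $x_1=0$ and $x_2=1$. We call $g=(w,\zeta)$ its *frame* and $\theta=(x_3,x_4)$ its *shape*.

Embed $(\mathbb R/2\mathbb Z)\times[-2,2]^3$ smoothly in a small neighbourhood of the shape $(\mathrm i,2\mathrm i)$. Denote the image by $\Theta$ and its coordinates by $(\tau,\vartheta_1,\vartheta_2,\vartheta_3)$. For these shapes, $x_3$ and $x_4$ are in the upper half plane, and the four points lie on no circle or line. Put

$$\mathcal R=\{Y:\ \theta\in\Theta,\ |\log|w||\le4,\ |\zeta|\le40\}.$$

Let $\chi\ge0$ be smooth and $2$-periodic, supported in $(0,1)$ modulo $2$, with $\int_0^1\chi=1$. For a large $\Lambda$, choose eight disjoint closed intervals $J_l\subset[-\frac12,\frac12]$ of length $2/\Lambda$. Choose smooth functions $F,\alpha_1,\alpha_2$ as follows. On each $J_l$, $F$ increases linearly from $-1$ to $1$, and $(\alpha_1,\alpha_2)$ is constant. The eight constants are the elements of $\{\pm1\}\times\{\pm1,\pm\mathrm i\}$.

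For $\varepsilon>0$, let $\partial_sY=\mathcal F(Y)$ be the flow defined by $\partial_s\tau=\varepsilon|w|^{-2}$ and

$$\begin{gathered}\frac{d\vartheta_1}{d\tau}=4\chi(\tau-1)(\vartheta_2-\vartheta_1),\qquad \frac{d\vartheta_2}{d\tau}=4\chi(\tau)(F(\vartheta_1)-\vartheta_2),\qquad \frac{d\vartheta_3}{d\tau}=-\chi(\tau)\vartheta_3,\\ \frac{dw}{d\tau}=\chi(\tau)\alpha_1(\vartheta_1)w,\qquad \frac{d\zeta}{d\tau}=\chi(\tau)\alpha_2(\vartheta_1)w .\end{gathered} \tag{4.1}$$

Then $\mathcal F_j(Y)=\varepsilon P_j(\theta)/\bar w$ for smooth functions $P_j$ independent of $\varepsilon$. For $|p|\le\frac12$, let $Y^0(p)$ be the configuration with $g=(1,0)$, $\vartheta_1=p$ and $\tau=\vartheta_2=\vartheta_3=0$.

**Lemma 4.1.** *Fix $\Lambda$ large enough. For each $\varepsilon>0$ there are $\gamma,\kappa_0>0$ with the following property. Let $0<s_\infty\le\infty$. Let $Y(p,s)$ be $C^1$ on a relatively open set $\{|p|\le\frac12,\ 0\le s<s_p\}$, where $0<s_p\le s_\infty$, and let $Y(p,0)=Y^0(p)$. Put*

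$$Y'=\partial_pY,\qquad \mathcal N(s)=\max_{0\le\tilde s\le s}e^{\gamma(s-\tilde s)}|Y'(\tilde s)|.$$

*Assume that whenever $s_*<s_\infty$ and $Y(p,\cdot)$ is defined and lies in $\mathcal R$ on $[0,s_*)$, we have $s_*<s_p$ and, on $[0,s_*]$,*

$$|\partial_sY-\mathcal F(Y)|\le\kappa_0, \tag{4.2}$$

$$\Big|Y'(s)-Y'(\tilde s)-\int_{\tilde s}^sD\mathcal F(Y)Y'\Big|\le\kappa_0\,\mathcal N(s)\qquad(0\le s-\tilde s\le1). \tag{4.3}$$

*Then for some $p$ we have $s_p=s_\infty$ and $Y(p,s)\in\mathcal R$ for all $s<s_\infty$.*

*Proof.* We first examine one cycle of the exact flow, then perturb it, and then iterate.

*The moves.* Let $\mathcal C=\{g:|\log|w||\le2,\ |\zeta|\le20\}$ and

$$\Sigma=\{\tau=0,\ |\vartheta_1|\le\tfrac12,\ |\vartheta_2|,|\vartheta_3|\le\tfrac32,\ g\in\mathcal C\}.$$

Take an exact orbit starting in $\Sigma$ with $\vartheta_1\in J_l$. It stays in the interior of $\mathcal R$ for $0\le\tau\le2$. At $\tau=2$, both $\vartheta_1$ and $\vartheta_2$ are within $0.1$ of the initial value of $F(\vartheta_1)$, and $|\vartheta_3|<1$. The frame has undergone the move

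$$(w,\zeta)\mapsto(e^{\alpha_1}w,\ \zeta+z),\qquad z=w\alpha_2(e^{\alpha_1}-1)/\alpha_1,\qquad 0<|z|<13 .$$

Given $g\in\mathcal C$, choose $\alpha_1$ so that $|\log|w|+\alpha_1|\le1$. Then choose $\alpha_2$ so that the angle between $z$ and $-\zeta$ is at most $\pi/4$. This gives

$$|\zeta+z|^2\le|\zeta|^2-\sqrt2|\zeta||z|+|z|^2<400 .$$

So some move sends $g$ into the interior of $\mathcal C$. By compactness there is $\epsilon_1>0$, independent of $\Lambda$, such that every subset of $\mathcal C$ of diameter at most $\epsilon_1$ is sent by a single move to distance at least $\epsilon_1$ from the complement of $\mathcal C$.

*The cone.* Linearize the flow along this cycle, and let $v$ and $\mathcal N_0$ be the initial values of $|\vartheta_1'|$ and $\mathcal N$. The derivatives of $\alpha_1,\alpha_2$ vanish on $J_l$. The slope $\Lambda$ enters only the equation for $\vartheta_2'$, during the half cycle in which $\vartheta_1'$ is constant. Hence there is $C\ge1$, independent of $\Lambda$ and $\varepsilon$, such that $|Y'|\le C(\Lambda v+\mathcal N_0)$ throughout the cycle, and at its end

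$$|g'|\le C\mathcal N_0,\qquad |\vartheta_1'|\ge(1-e^{-4})^2\Lambda v-C\mathcal N_0 .$$

Choose $\gamma$ so that $e^{\gamma s}\le2$ over the duration of any cycle. For large $\Lambda$, the conditions

$$|g'|\le\tfrac12\epsilon_1|\vartheta_1'|,\qquad \mathcal N\le16C|\vartheta_1'| \tag{4.4}$$

at the start of a cycle imply the same conditions at its end, with a factor $2$ to spare. Taking $C$ large enough, they also hold at $s=0$.

By Gronwall's inequality, curves satisfying (4.2) and (4.3) differ over one cycle from the exact ones by $O(\kappa_0)$ in $Y$ and by $O(\kappa_0\mathcal N_0)$ in $Y'$. So these conclusions persist for small $\kappa_0$.

The return times to $\{\tau=0\}$ are $C^1$ in $p$. On this section, the components of $\partial_sY$ other than $\partial_s\tau$ are $O(\kappa_0)$. Therefore (4.4) implies that the return points satisfy

$$|dg/dp|\le\epsilon_1|d\vartheta_1/dp|,\qquad d\vartheta_1/dp\ne0 . \tag{4.5}$$

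*Iteration.* Suppose $H_k$ is a closed interval of parameters whose curves stay in $\mathcal R$ for $k$ cycles and return to $\Sigma$ with (4.4). Suppose also that $\vartheta_1$ at the return maps $H_k$ onto $[-\frac12,\frac12]$. This holds for $k=0$.

By (4.5), the frames at the return form a set of diameter at most $\epsilon_1$. Choose a move $l$ suitable for the whole set, and restrict to the parameters with $\vartheta_1\in J_l$. If one of these curves reaches $s_\infty$ before completing the next cycle, we are done. Otherwise the new values of $\vartheta_1$ cover $[-\frac34,\frac34]$, and we obtain $H_{k+1}\subset H_k$. The duration of a cycle is bounded below, so any $p\in\bigcap_kH_k$ has the required property. ∎

### 4.2 Realizing the forces

Let $W=\mathcal G(m\mathcal G(-m\log\langle y\rangle))$. It is the potential of a smooth positive radial probability density. Thus $y\cdot\nabla W<0$ for $y\ne0$, $\nabla^2W(0)$ is negative definite, and $\nabla W=K+O(|y|^{-2})$.

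For small $\varepsilon$ we can solve $\nabla W(x_j-\hat z_j)=\varepsilon P_j(\theta)$ smoothly, with $\hat z_j(\theta)=x_j+O(\varepsilon)$. Put

$$z_j=\zeta+w\hat z_j,\qquad \mathcal W_j(y;Y)=W\big((y-z_j)/|w|\big).$$

Then

$$\nabla\mathcal W_j(Y_j;Y)=\mathcal F_j(Y). \tag{4.6}$$

Choose $R_0$, independent of small $\varepsilon$, such that for $Y\in\mathcal R$

$$|Y_j|\le R_0/2,\qquad y\cdot\nabla\mathcal W_j\le-\tfrac34\quad\text{for }|y|\ge R_0. \tag{4.7}$$

Now fix $\varepsilon$ so small that, for some $c_0>0$,

$$\big(\nabla\mathcal W_j(y)-\nabla\mathcal W_j(Y_j)\big)\cdot(y-Y_j)\le-c_0|y-Y_j|^2\qquad\text{for }|y-Y_j|\le3R_0 . \tag{4.8}$$

This is possible by compactness, since (4.8) holds when $z_j=Y_j$.

Fix $\psi\in C_c^\infty(\mathbb R^2;\mathbb R^2)$ with $\psi(y)=y$ on $D_{4R_0}$. For large $N$ put $\beta=N^{-1/3}$. Let $\mathcal S_N$ be the set of quadruples of probability densities $\sigma_j$ such that, with $Y_j=\int\psi\sigma_j$,

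$$Y\in\mathcal R,\qquad \sigma_j\le N^3,\qquad \sigma_j\le N^{-2}\langle y\rangle^{-4}\ \text{ outside }D_\beta(Y_j).$$

For variations $\sigma_j'$ of zero mass, put $Y_j'=\int\psi\sigma_j'$ and $I=\sum_{j\le4}\int\sigma_j'^2/\sigma_j$. Finally let

$$\|V\|_*=\sup\langle y\rangle|\nabla V|+\sup|\nabla^2V|+\sup|\nabla^3V| .$$

**Proposition 4.1.** *Let $\kappa>0$. For every sufficiently large $N$ there is a network, with indices $\iota(1),\dots,\iota(4)$, such that for all inputs $v_k=U\sigma_k$ with $\sigma\in\mathcal S_N$,*

$$\|v_{\iota(j)}-\mathcal W_j(\cdot\,;Y)\|_*\le\kappa,\qquad \|v_{\iota(j)}'-\partial_Y\mathcal W_j\,Y'\|_*\le\kappa\big(|Y'|+\sqrt{I/N}\big). \tag{4.9}$$

*Proof.* Normalize so that $|Y'|+\sqrt{I/N}\le1$. Put

$$e_k=\langle y\rangle^{-2}e^{-2v_k},\qquad e_k^Y=\langle y\rangle^{-2}|y-Y_k|^2 .$$

We claim that, uniformly as $N\to\infty$,

$$\|e_k-e_k^Y\|_\infty\to0,\qquad \|e_k'-\partial_Ye_k^Y\,Y'\|_\infty\to0. \tag{4.10}$$

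Let $r=|y-Y_k|\ge2\beta$, and write

$$-\log\frac{|y-z|}r=\frac{y-Y_k}{r^2}\cdot(\psi(z)-Y_k)+f(z).$$

Taylor's formula on $D_\beta(Y_k)$ and the bound on $\sigma_k$ outside it give $\|f\|_{L^2(\sigma_k)}\le C\beta^2(1+r^{-2})$. Integrating against $\sigma_k$ and $\sigma_k'$, we obtain

$$|v_k+\log r|\le C\beta^2(1+r^{-2}),\qquad \Big|v_k'-\frac{(y-Y_k)\cdot Y_k'}{r^2}\Big|\le C\beta^2\sqrt N(1+r^{-2}).$$

For $r\le2\beta$, the minimum principle gives $e^{-2v_k}\le C\beta^2$. Also $|v_k'|\le C\sqrt N\log N$ there, by Cauchy–Schwarz and $\sigma_k\le N^3$. Since $e_k'=-2e_kv_k'$ and $\beta^2\sqrt N=N^{-1/6}$, the claim follows.

The four points lie on no circle or line, so the functions $|y-Y_k|^2$ span the same space as $1,y_1,y_2,|y|^2$. Hence

$$|w|^2+|y-z_j|^2=\sum_kc_{jk}(\theta)|y-Y_k|^2,\qquad\sum_kc_{jk}=1,$$

with smooth coefficients.

To recover $\theta$ from $e=(e_k)$, put $Z_{kl}(e)=\int\langle y\rangle^{-m}(e_k+e_l)^{-m/2}dy$. By scaling, $Z_{kl}(e^Y)=c_m|Y_k-Y_l|^{2-m}$. So at $e=e^Y$ the four ratios $Z_{kl}/Z_{12}$, $k\in\{1,2\}$, $l\in\{3,4\}$, are smooth coordinates for the shape. Inverting them defines a smooth map $\theta(e)$ near the compact set $\{e^Y:Y\in\mathcal R\}$. On this neighbourhood define

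$$\Phi_j(e)=-\log\langle y\rangle-\tfrac12\log\sum_kc_{jk}(\theta(e))\,e_k\ \in\mathcal V.$$

Then $\Phi_j(e^Y)=-\frac12\log(|w|^2+|y-z_j|^2)$. Hence $\mathcal G(m\mathcal G(m\Phi_j(e^Y)))$ equals $\mathcal W_j$ up to a constant.

The map $V\mapsto\mathcal G(m\mathcal G(mV))$ is $C^1$ from $\mathcal V$ to the seminorm $\|\cdot\|_*$. Indeed, the first application of $\mathcal G$ gives $C^{1,1/2}$ regularity and the second gives $C^{3,1/2}$. By (4.10), for large $N$ the potentials $\mathcal G(m\mathcal G(m\Phi_j(e)))$ satisfy (4.9) with $\kappa/2$ in place of $\kappa$.

Fix such an $N$. The functions $\sigma_k$ and $\sigma_k'$ are bounded in $L^2(\langle y\rangle^4dy)$. So the pairs $(v,v')$ have compact closure $\mathcal K$. With $\phi_k=v_k-v_1$ and $f_{kl}=(e^{-2\phi_k}+e^{-2\phi_l})^{-m/2}$ we have

$$\frac{Z_{kl}}{Z_{12}}=\frac{[f_{kl}]}{[f_{12}]},\qquad \Phi_j-v_1=-\tfrac12\log\sum_kc_{jk}e^{-2\phi_k}.$$

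By Proposition 3.1, $f_{kl}-2^{-m/2}\in\mathcal P$. The formula for $\Phi_j-v_1$ is smooth near the compact range of its arguments and vanishes when $\phi=0$. Extending it smoothly and applying Proposition 3.1 again gives $\Phi_j-v_1\in\mathcal P$.

Approximate $\Phi_j$ in $\|\cdot\|_{\mathcal K}$ by a combination of network potentials whose coefficients sum to $1$. Then append two populations to perform the two applications of $\mathcal G(m\,\cdot)$. The second of them is $\iota(j)$. ∎

### 4.3 Main results

**Definition 4.1.** A *path* consists of $C^1$ functions $\xi:[0,T)\to\Omega$ and $\lambda,L:[0,T)\to(0,\infty)$. It is *$\eta$-admissible* if

$$\max\Big\{\frac\lambda L,\ \frac L{d(\xi)},\ L|\dot\xi|,\ L|\dot L|,\ L^2\frac{|\dot\lambda|}\lambda\Big\}\le\eta,\qquad \mathcal E:=\sup_t\Big(\frac\lambda L\Big)^\nu+\int_0^T\Big(\frac\lambda L\Big)^\nu\frac{dt}{L^2}\le\eta .$$

Here $\xi$ is the position of the aggregate and $\lambda$ is its size. Up to distance $L$ from it, the motion is slow compared with diffusion. The number $\mathcal E$ controls the mass left behind.

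**Theorem 3.** *For every $\nu\ge2$ there are $n$, $\delta_1,\dots,\delta_n$, a matrix $A^*$ and constants $\eta,C>0$ with the following property. Let $|a_{ij}-a_{ij}^*|<\eta$ and $|M_i-1|<\eta$. For every $\eta$-admissible path there is a solution on $[0,T)$, with masses $M_i$ and data in $C_c^\infty(\Omega)$, such that for all $i$, $t$ and $r>0$*

$$C^{-1}\le\lambda(t)^2\|\rho_i(t)\|_\infty\le C,\qquad \int_{|x-\xi(t)|>r}\rho_i\,dx\le C\Big(\frac{\lambda(t)}r\Big)^\nu+C\mathcal E. \tag{4.11}$$

Theorem 2 and Theorem 1(b) follow from this, as we now check. We may assume $\eta<1$.

*Theorem 2(i).* Given $\xi$, let $f=\eta^2\min\{1,d(\xi)^2,|\dot\xi|^{-2}\}$ and

$$L(t)^2=\frac1{1+T}\int_t^T\min_{[0,\tilde t]}f\,d\tilde t,\qquad \lambda=\lambda_0L\exp\Big(-\frac\eta2\int_0^tL^{-2}\Big).$$

This path is admissible for small $\lambda_0$. Moreover $\lambda(t)\to0$ as $t\to T$, and $\mathcal E\to0$ as $\lambda_0\to0$. So (4.11) gives the concentration statement and shows that every limit point of $\xi$ is a blow-up point. Near any other point of $\hat\Omega$, the mass is eventually below the constant $\epsilon_0$ of Lemma 5.1, if $\lambda_0$ is small. That lemma shows that $\rho$ is bounded there.

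*Theorem 1(b).* Let $S$ be connected. For each $l$ it contains a finite $1/l$-dense chain with steps shorter than $1/l$, starting and ending at a fixed point of $S$. Distances are spherical if $\Omega=\mathbb R^2$. Concatenate these chains and move their points slightly into $\Omega$. Nearby points of $\Omega$ can be joined by short arcs in $\Omega$. We obtain a smooth curve on $[0,T)$ whose limit set is $S$, and Theorem 2(i) applies. For at most $k$ components, use $k$ uncoupled copies of the system.

*Theorem 2(ii) and (iii).* Take $\xi=x_0$, $L^2=c(T-t)$ and $\lambda^2=\lambda_0^2(T-t)/\Upsilon$. The hypotheses imply $\Upsilon\to\infty$. The path is therefore admissible if first $c$ and then $\lambda_0$ are small. As before, $S=\{x_0\}$, and (4.11) gives the rate.

Away from $x_0$ the drifts are bounded. So $\rho_i(t)$ converges locally uniformly in $\Omega\setminus\{x_0\}$, and no mass escapes to infinity. Conservation of mass gives the weak limit. By (4.11), $M_i-C\mathcal E\le m_i\le M_i$. Letting $\lambda_0\to0$ proves (iii).

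## 5 Proofs

### 5.1 Proof of Theorem 1(a)

In this subsection constants depend on the system and on the masses.

**Lemma 5.1.** *There is $\epsilon_0>0$ such that, if $r$ is small and $\int_{D_r(x_0)}\rho\le\epsilon_0$ for $T-r^2\le t<T$, then $\rho\le16r^{-2}$ on $D_{r/2}(x_0)\times[T-r^2/4,T)$.*

*Proof.* Put $\varpi=\min\{r-|x-x_0|,\sqrt{t-T+r^2}\}$. For $t_1<T$, maximize $\varpi^2\rho$ over the closed cylinder $|x-x_0|\le r$, $T-r^2\le t\le t_1$. Write $\rho=h^{-2}$ at the maximum point $(x,t)$.

Suppose $\varpi>2h$ there. Then $\rho\le4h^{-2}$ on $D_h(x)\times[t-h^2,t]$. By (2.2), $|b_i|\le C/h$ on $D_{h/2}(x)$ during this time. Now (2.4) gives $h^{-2}\le C\epsilon_0h^{-2}$, which is false for small $\epsilon_0$. Hence $\varpi^2\rho\le4$. ∎

*The components.* The set $S$ is closed, and it is nonempty by the local existence theory. Let $S_1,\dots,S_k$ be disjoint, nonempty, relatively open and closed subsets of $S$ which do not contain $\infty$. Choose cutoffs $\varphi_l\in C_c^\infty(\mathbb R^2;[0,1])$ with disjoint supports, equal to $1$ near $S_l$ and to $0$ near $S\setminus S_l$.

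On the support of $\nabla\varphi_l$, both $\rho$ and the $b_i$ are bounded. So $\int\varphi_l\rho$ has a bounded derivative and converges as $t\to T$. By Lemma 5.1 its limit is at least $\epsilon_0$. Hence $k\le\sum_iM_i/\epsilon_0$, and $S$ has finitely many components.

*The rate.* Suppose $\|\rho(t)\|_\infty\le C/(T-t)$. By (2.2), $|b_i|\le C_1\sqrt{\delta_i/(T-t)}$ for some $C_1$. The local existence theory gives $\|\rho(t)\|_\infty\ge c/(T-t)$ near $T$. By (2.4), there are $i$, $t_k\to T$ and $x_k$ with

$$\int_{|x-x_k|<\sqrt{T-t_k}}\rho_i(x,t_k)\,dx\ge c. \tag{5.1}$$

Let $\Psi(r)=\int_r^\infty z\,e^{C_1z-z^2/8}dz$. Then

$$\Psi_{rr}+\Big(\frac1r+\frac r2-C_1\Big)\Psi_r=\Big(\frac2r+\frac r4\Big)\Psi_r\le-c\Psi .$$

For $x_*\in\overline\Omega$ put $Q(t)=\int\Psi\big(|x-x_*|\sqrt{\delta_i/(T-t)}\big)\rho_i\,dx$. Integration by parts gives

$$(T-t)\dot Q\le-cQ+Ce(t),$$

where $e$ bounds the boundary term. In the plane $e=0$. In a bounded domain we can take $e=\exp(-c\,d(x_*)^2/(T-t))$. If $x_*\in\partial\Omega$, we can take $e=\sqrt{T-t}$, because $|(x-x_*)\cdot\mathbf n|\le C|x-x_*|^2$ on $\partial\Omega$.

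Pass to a subsequence along which $d(x_k)^2/(T-t_k)$ either tends to infinity or is bounded. In the first case take $x_*=x_k$. In the second take the nearest boundary point. Integrating the differential inequality in the variable $-\log(T-t)$ gives $Q(t_k)\to0$ in both cases. This contradicts (5.1). ∎

### 5.2 Proof of Theorem 3

**The system.** We have fixed $\varepsilon$, and Lemma 4.1 provides $\gamma$ and $\kappa_0$. The remaining choices are made in this order: $\kappa$ small, $N$ large, the network of Proposition 4.1, $\delta$ small, $\eta$ small. The index $j$ always runs over $1,\dots,4$.

Put $\delta_j=N$ and $a^*_{j,\iota(j)}=N$. For $i\ge5$ put $\delta_i=\delta$, and let $a_{il}^*$ be the coefficients of the network. All other entries vanish. We call the first four populations *slow* and the others *fast*. Since $a^*_{il}a^*_{li}=0$ for all $i,l$, every neighbourhood of $A^*$ contains matrices of the kind described in Remark 1.1.

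Replacing $\rho_l$ by $\rho_l/M_l$ and $a_{il}$ by $a_{il}M_l$, we may assume that all masses equal $1$.

We use three conventions, each uniform in the matrix, the path, the parameter $p$ and time.

- $C_0$ is independent of $\kappa$ and of all later choices.
- $C$ may depend on $N$ and the network, but not on $\delta$ or $\eta$.
- $o(1)$ tends to zero as $\eta\to0$ with $\delta$ fixed.

**Rescaled variables.** Put

$$y=\frac{x-\xi}\lambda,\qquad s=\int_0^t\lambda^{-2},\qquad \sigma_i=\lambda^2\rho_i,\qquad E_i=\lambda\nabla u_i,\qquad B_i=\lambda b_i,$$

and let $\ell=\min\{\langle y\rangle,L/\lambda\}$ and $s_\infty=\int_0^T\lambda^{-2}$. Then

$$\delta_i\partial_s\sigma_i=\Delta\sigma_i-\nabla\cdot(\sigma_iB_i)+\delta_i\nabla\cdot\big((\lambda\dot\xi+\lambda\dot\lambda y)\sigma_i\big). \tag{5.2}$$

The last drift is $o(1)$ on bounded sets. Define $Y_j=\int\psi\sigma_j$.

Over a time interval of length $\lambda^2\ell^2\le L^2$, admissibility allows $\lambda$ and $L$ to change only by a factor $1+O(\eta)$, and $\xi$ to move only by $O(\eta\lambda\ell)$. We use this whenever we apply (2.4).

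**Initial data.** Take a radial $\varphi\in C_c^\infty(D_{1/4})$ with $\int\varphi^2=1$. For $|p|\le\frac12$ put

$$\sigma_j(y,0)=\beta^{-2}\varphi\big((y-Y_j^0(p))/\beta\big)^2 .$$

These data belong to $\mathcal S_N$, and $I(0)\le C_0\beta^{-2}|Y'(0)|^2\le N|Y'(0)|^2$. For $i\ge5$ take the corresponding densities (3.1). Multiply them by a standard cutoff equal to $1$ on $D_{1/(2\eta)}$ and supported in $D_{1/\eta}$, and normalize their masses.

We shall verify the hypotheses of Lemma 4.1. Consider a time interval, starting at $0$, on which $Y\in\mathcal R$. Put $\mathcal Z_j=B_j/N-\nabla\mathcal W_j(\cdot\,;Y)$, and assume for the moment that

$$\sup\ell|\mathcal Z_j|+\sup_{D_{4R_0}}|\nabla\mathcal Z_j|\le2\kappa,\qquad \int_{|y-Y_j|>\beta}\sigma_j\le\beta^2,\qquad \sup\ell|E_i|\le\eta^{-1/2}. \tag{5.3}$$

Steps 1–3 improve all three inequalities.

**Step 1. The slow populations remain concentrated.** By (4.7) and (5.3), $y\cdot B_j\le-N/2$ for $R_0\le|y|\le L/\lambda$. Lemma 2.1(b), with $X=\xi$ and $q=N/4$, gives

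$$\int_{|y|>r}\sigma_j\le(R_0/r)^{N/4}+C\mathcal E. \tag{5.4}$$

Test (5.2) with $\psi$ and expand $\nabla\mathcal W_j$ about $Y_j$. Using (5.3) and $\int(\psi-Y_j)\sigma_j=0$, we get

$$|\partial_sY_j-B_j(Y_j)/N|\le C_0(\kappa+\beta)\beta+o(1). \tag{5.5}$$

Together with (4.6), this proves (4.2).

Let $r=|y-Y_j|\in[\beta/4,3R_0]$. By (4.8) and (5.5),

$$(B_j/N-\partial_sY_j)\cdot(y-Y_j)\le-(c_0-2\kappa)r^2+C_0(\kappa+\beta)\beta r+o(1)\le-c_0\beta^2/20 .$$

Apply Lemma 2.1(a) to (5.2), with centre $Y_j$ and $q=c_0N^{1/3}/32$. By (5.4), the mass outside $D_{3R_0}(Y_j)$ is at most $2^{-N/4}+o(1)$. Comparison with $(\beta/4r)^q$ plus this constant gives

$$\int_{|y-Y_j|>\beta/2}\sigma_j\le2^{-q}+2^{-N/4}+o(1). \tag{5.6}$$

This improves the second inequality in (5.3).

Since $|B_j|\le C_0N/\ell$, we can apply (2.4) on discs of rescaled radius $\ell/(C_0N)$. During the corresponding time, $Y_j$ moves by $O(1/N)$ when $|y|\le8R_0$. Use (5.6) in that region and (5.4) outside it. For large $N$ we obtain

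$$\sigma_j\le C_0N^2,\qquad \sigma_j\le N^{-2}\langle y\rangle^{-4}+o(1)\ell^{-2}\quad\text{outside }D_\beta(Y_j). \tag{5.7}$$

**Step 2. All populations have small tails.** We prove by induction on $i$ that

$$\sigma_i\le C\langle y\rangle^{-4}+o(1)\ell^{-2},\qquad \int_{|y|>r}\sigma_i\le Cr^{-\nu}+C(\delta)\mathcal E. \tag{5.8}$$

For $i\le4$ this is Step 1.

First we record what (5.8) implies for the field. Let $\sigma_i^c=\min\{\sigma_i,C\langle y\rangle^{-4}\}\mathbf 1_{|y|\le L/\lambda}$. The remainder $\sigma_i-\sigma_i^c$ is at most $o(1)\ell^{-2}$. Its mass is at most $o(1)(1+r^2)+Cr^{-\nu}$ for each fixed $r$, and so is $o(1)$. By (2.1), and by (2.2) with radius $\ell/2$,

$$E_i=K*\sigma_i^c+o(1)/\ell. \tag{5.9}$$

In particular,

$$|E_i|\le C/\ell,\qquad |E_i-K|\le C|y|^{-2}+o(1)/\ell\quad\text{for }|y|\ge1. \tag{5.10}$$

Now let $i\ge5$, and suppose (5.8) holds for all smaller indices. By (5.3), the perturbation $A-A^*$ contributes at most $n\eta^{1/2}/\ell$ to $B_i$. Since $\sum_la_{il}^*\ge m$, (5.10) gives

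$$|B_i|\le C/\ell,\qquad y\cdot B_i\le-m+\tfrac12\quad\text{for }R_i\le|y|\le L/\lambda, \tag{5.11}$$

with $R_i\le C$. The initial density is at most $C\langle y\rangle^{-m}$. Lemma 2.1(b), with $q=\nu$ and $R_i$ enlarged if necessary, gives the second bound in (5.8). Then (2.4) gives the first.

This completes the induction, and (5.10) improves the third inequality in (5.3).

**Step 3. The fast populations are near equilibrium.** Call a sequence of solutions *vanishing* if, along it, $\delta\to0$, and $\eta\to0$ so fast that all our $o(1)$ terms tend to zero. The matrix, the path and $p$ may vary. To prove an estimate for all small $\delta$ and all $\eta$ small depending on $\delta$, it suffices to exclude its failure along a vanishing sequence.

Take such a sequence, with (5.3) valid on $[0,s_k]$, and put $s=s_k+\delta\varsigma$ with $\varsigma\le0$. The slow populations are uniformly locally Hölder continuous in $(y,s)$, and the fast ones in $(y,\varsigma)$. After passing to a subsequence, they converge locally uniformly to limits $\bar\sigma_i$. These are defined either for all $\varsigma\le0$, or on a bounded interval which begins at the limit of the initial times.

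By (5.8), each $\bar\sigma_i$ has mass $1$ and is at most $C\langle y\rangle^{-4}$. With the Hölder bounds, this makes its orbit relatively compact in $L^1$. The four slow limits are independent of $\varsigma$, and they belong to $\mathcal S_N$ by (5.7).

By (5.9), $\sup\ell|E_i-\nabla U\bar\sigma_i|\to0$. By interior Schauder estimates, $\nabla E_i$ also converges locally uniformly.

We claim that the fast limits are the densities (3.1) for the input $(U\bar\sigma_j)$. Suppose this holds for the indices below $i$. Then $\bar\sigma_i$ solves (2.3) in the time $\varsigma$, with the static drift $\nabla V_i$. It is either defined for all $\varsigma\le0$, or starts from $e^{V_i}/\int e^{V_i}$ by the choice of data. Lemma 2.2 proves the claim in both cases.

By (4.9), the left side of the first inequality in (5.3) has upper limit at most $\kappa$ at the times $s_k$. So this inequality is improved as well. The convergence also shows that, for each fixed $R$ and small $\delta,\eta$,

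$$C(R)^{-1}\le\sigma_i\le C\quad\text{on }D_R\qquad(i\ge5). \tag{5.12}$$

The initial data satisfy (5.8) and converge to (3.1) as $\eta\to0$. So (5.3) holds strictly at $s=0$. By continuity, (5.3) and all its consequences hold as long as $Y\in\mathcal R$. In particular $\rho_i\le C\lambda^{-2}$, so the solution can be continued. Only (4.3) remains to be proved.

**Step 4. Bounds for the variations.** Primes now denote $\partial_p$. Put

$$h_i=\sigma_i'/\sigma_i,\qquad I_i=\int\sigma_ih_i^2,\qquad X_i=\|E_i'\|_{L^4}.$$

By (2.1), the Hardy–Littlewood–Sobolev inequality and Hölder's inequality,

$$X_i\le C_0\|\sigma_i'\|_{4/3}\le C_0\|\sigma_i\|_2^{1/2}I_i^{1/2}. \tag{5.13}$$

We use a second continuity argument, with the hypothesis

$$\sum_{j\le4}X_j\le N^2\mathcal N. \tag{5.14}$$

It holds strictly at $s=0$, since $\|\sigma_j\|_2\le C_0N$ and $I(0)\le N|Y'(0)|^2$.

Let $i\ge5$. Choose a smooth nondecreasing radial weight $\Gamma(y)$, equal to $\Gamma_0+|y|^2$ for $|y|\le1/\delta$ and constant for $|y|\ge2/\delta$, with $|\nabla\Gamma|\le2|y|$ and $|\Delta\Gamma|\le C$. Here $\Gamma_0\ge1$ is chosen below. The time derivative of $\Gamma$ at fixed $x$ contributes $o(1)$ to the first coefficient in (2.5). By (5.11), for small $\delta$,

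$$o(1)+\Delta\Gamma+B_i\cdot\nabla\Gamma-\delta\gamma\Gamma\le-3+C\,\mathbf 1_{D_{R_i}} .$$

For $|y|\ge1/\delta$ this uses $\delta\gamma\Gamma\ge\gamma/\delta$. The constant does not depend on $\Gamma_0$. From (2.5) and Young's inequality,

$$\delta\Big(\frac d{ds}-\gamma\Big)\int\Gamma\sigma_ih_i^2\le-2I_i+C\int_{D_{R_i}}\sigma_ih_i^2-\Gamma_0\int\sigma_i|\nabla h_i|^2+C\int\Gamma\sigma_i|B_i'|^2 .$$

Since $\int\sigma_ih_i=0$, Poincaré's inequality and (5.12) give, for large $R$,

$$\int_{D_R}\sigma_ih_i^2\le C(R)\int\sigma_i|\nabla h_i|^2+2I_i\int_{|y|>R}\sigma_i .$$

Choose $R$ large, using (5.8), and then $\Gamma_0$ large, both independently of $\delta$. By Step 2, $\|\Gamma\sigma_i\|_2\le C$. We conclude that

$$\delta\Big(\frac d{ds}-\gamma\Big)\int\Gamma\sigma_ih_i^2+I_i\le C\|B_i'\|_4^2\le C\sum_{l<i}X_l^2+C\eta^2\sum_{l}X_l^2 .$$

Integrate this against $e^{\gamma(s-\tilde s)}d\tilde s$. Initially $h_i$ is bounded, so the initial term is at most $Ce^{\gamma s}\le C\mathcal N(s)^2$. Also $\mathcal N(\tilde s)\le e^{-\gamma(s-\tilde s)}\mathcal N(s)$. Use (5.13), (5.14) and induction on $i$, and absorb the term with $\eta^2$. This gives

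$$\int_0^se^{\gamma(s-\tilde s)}\Big(\sum_{i\ge5}I_i+\sum_iX_i^2\Big)d\tilde s\le C\mathcal N(s)^2, \tag{5.15}$$

uniformly in $\delta$.

For the slow populations, (2.5) with $\Gamma=1$ gives

$$\frac{dI_j}{ds}\le\frac N2\int\sigma_j|B_j'/N|^2. \tag{5.16}$$

By (5.15), it follows that $I=\sum_jI_j\le C\mathcal N^2$.

**Step 5. The limit of the variations.** Suppose that along a vanishing sequence (5.14) holds on $[0,s_k]$, and that at $s_k$ either (5.14) is an equality or (4.3) fails. Shift $s_k$ to $0$ and divide all variations by $\mathcal N(s_k)$. Pass to a subsequence. The limiting time interval is $(-\infty,0]$ or $[-s_0,0]$.

By Step 3, the densities and fields converge locally uniformly in $(y,s)$. At each time the limit is a state (3.1) with input from $\mathcal S_N$.

By Step 4, the slow variations $\sigma_j'$ are bounded in $L^1\cap L^2$. Their equations make them weakly equicontinuous in time. So they converge weakly at each time, and $Y'$ converges locally uniformly. By (5.15), the fast variations converge weakly in $L^2$ on bounded time intervals.

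The tails of the variations are controlled by

$$\int_{|y|>R}|\sigma_i'|\le\Big(I_i\int_{|y|>R}\sigma_i\Big)^{1/2},\qquad \|\sigma_i'\|_{L^{4/3}(|y|>R)}\le\|\sigma_i\|_{L^2(|y|>R)}^{1/2}I_i^{1/2}.$$

Thus the limits $\bar\sigma_i'$ have zero mass, and $E_i'\rightharpoonup K*\bar\sigma_i'$. Convolution with $K$ is compact from $L^2(D_R)$ to $L^4(\mathbb R^2)$. Together with (2.1), this gives $X_j(0)\to\|K*\bar\sigma_j'(0)\|_4$.

Differentiate (5.2) in $p$ and pass to the limit. For $i\ge5$ and almost every $s$,

$$\Delta\bar\sigma_i'=\nabla\cdot\Big(\bar\sigma_i'\nabla V_i+\bar\sigma_i\sum_{l<i}a_{il}^*\,K*\bar\sigma_l'\Big).$$

By induction on $i$, the variation of the density (3.1) solves the same equation. The difference is an integrable stationary solution of zero mass, so it vanishes by Lemma 2.2. Therefore

$$\partial_s\bar\sigma_j'=N^{-1}\Delta\bar\sigma_j'-\nabla\cdot\big(\bar\sigma_j'\nabla v_{\iota(j)}+\bar\sigma_j\nabla v_{\iota(j)}'\big), \tag{5.17}$$

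where $v_{\iota(j)}$ and $v'_{\iota(j)}$ satisfy (4.9).

In the limit $|\bar Y'(s)|\le e^{\gamma s}$. By lower semicontinuity, the number $\Xi=\sup_se^{-2\gamma s}\bar I(s)/N$ is finite. Apply the inequality (5.16) to (5.17), and integrate from $-\infty$ or from $-s_0$. In the second case use $\bar I(-s_0)\le N|\bar Y'(-s_0)|^2$. By (4.9) we get $\Xi\le C_0+C_0\kappa^2\Xi$. Hence, for small $\kappa$,

$$\bar I(s)\le C_0Ne^{2\gamma s}. \tag{5.18}$$

Now (5.13) gives $\lim\sum_jX_j(0)\le C_0N<N^2$. This excludes equality in (5.14).

For $f$ with two bounded derivatives, Taylor's formula, the definition of $\mathcal S_N$ and (5.18) give

$$\Big|\int f\bar\sigma_j'-\nabla f(\bar Y_j)\cdot\bar Y_j'\Big|\le C_0\|f\|_{C^2}\beta^2\sqrt{\bar I}\le C_0\|f\|_{C^2}N^{-1/6}.$$

Test (5.17) with $\psi$, and use this estimate together with (4.9). We obtain

$$\partial_s\bar Y_j'=\nabla^2\mathcal W_j(\bar Y_j;\bar Y)\,\bar Y_j'+\partial_Y\nabla\mathcal W_j(\bar Y_j;\bar Y)\,\bar Y'+O(\kappa+N^{-1/6}),$$

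with an implied constant of type $C_0$. By (4.6), the first two terms add up to $D\mathcal F_j(\bar Y)\bar Y'$. For small $\kappa$ and large $N$, the limit therefore satisfies (4.3) at $s=0$ with $\kappa_0/2$ on the right side. This contradicts the failure of (4.3) along the sequence.

**Conclusion.** Both (4.2) and (4.3) hold as long as $Y\in\mathcal R$. Lemma 4.1 provides a parameter $p$ for which the solution exists on $[0,T)$ and $Y$ never leaves $\mathcal R$. For this solution, (5.8) gives the two upper bounds in (4.11). It also shows that half of each mass lies within distance $C\lambda$ of $\xi$, which gives the lower bound. ∎

## References

1. Barrientos, P. G., Ki, Y., Raibekas, A.: *Symbolic blender-horseshoes and applications*. arXiv:1211.7088.
2. Bonatti, C., Díaz, L. J.: *Persistent nonhyperbolic transitive diffeomorphisms*. Ann. of Math. 143, 357–396 (1996).
3. Branicky, M. S.: *Universal computation and other capabilities of hybrid and continuous dynamical systems*. Theoret. Comput. Sci. 138, 67–100 (1995).
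4. Buseghin, F., Collot, C.: *Classification of the dynamics of radial solutions to the 2D parabolic-elliptic Keller–Segel system*. arXiv:2606.20870.
5. Chen, H., Li, J.-M., Wang, K.: *Blow up analysis for Keller–Segel system*. arXiv:2210.12299.
6. Collot, C., Ghoul, T.-E., Masmoudi, N., Nguyen, V. T.: *Refined description and stability for singular solutions of the 2D Keller–Segel system*. Comm. Pure Appl. Math. 75, 1419–1516 (2022).
7. Eggers, J., Fontelos, M. A.: *The role of self-similarity in singularities of PDE's*. arXiv:0812.1339.
8. Espejo, E. E., Stevens, A., Suzuki, T.: *Simultaneous blowup and mass separation during collapse in an interacting system of chemotactic species*. Differential Integral Equations 25, 251–288 (2012).
9. He, S., Tadmor, E.: *Multi-species Patlak–Keller–Segel system*. Indiana Univ. Math. J. 70, 1577–1624 (2021).
10. Herrero, M. A., Velázquez, J. J. L.: *Singularity patterns in a chemotaxis model*. Math. Ann. 306, 583–623 (1996).
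11. Naito, Y., Suzuki, T.: *Self-similarity in chemotaxis systems*. Colloq. Math. 111, 11–34 (2008).
12. Nassiri, M., Pujals, E. R.: *Robust transitivity in Hamiltonian dynamics*. arXiv:1108.6012.
13. Poláčik, P.: *Parabolic equations: asymptotic behavior and dynamics on invariant manifolds*. Handbook of Dynamical Systems, Vol. 2, North-Holland (2002).
14. Raphaël, P., Schweyer, R.: *On the stability of critical chemotactic aggregation*. Math. Ann. 359, 267–377 (2014).
15. Senba, T., Suzuki, T.: *Chemotactic collapse in a parabolic-elliptic system of mathematical biology*. Adv. Differential Equations 6, 21–50 (2001).
16. Suzuki, T.: *Free Energy and Self-Interacting Particles*. Birkhäuser (2005).
17. Tao, T.: *Finite time blowup for an averaged three-dimensional Navier–Stokes equation*. J. Amer. Math. Soc. 29, 601–674 (2016).
18. Wolansky, G.: *Multi-components chemotactic system in the absence of conflicts*. European J. Appl. Math. 13, 641–661 (2002).
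19. Wolansky, G.: *Chemotactic systems in the presence of conflicts: a new functional inequality*. arXiv:1410.1346.
20. Lieberman, G. M.: *Second Order Parabolic Differential Equations*. World Scientific (1996).
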